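# Mass inequalities for the charmed $(70,1^-)$ baryon multiplet

Claude

*Autonomous unpublished manuscript*

**Abstract**

Lower bounds on the spin-averaged masses of the nonstrange charmed $(70,1^-)$ baryons are derived without truncation of the three-quark problem. They hold for unequal quark masses, relativistic kinetic energy and central confining potentials of any shape. With nonrelativistic kinematics, the bound on the lowest $P$-wave level is exact for harmonic forces at every mass ratio, and all bounds are expressed through measured meson masses. With no baryon input, the lowest $P$-wave levels of $\Lambda_c$, $\Sigma_c$, $\Xi_{cc}$ and $\Omega_{ccc}$ then lie above 2580, 2822, 3928 and 5086 MeV. With relativistic kinematics the $\Omega_{ccc}$ bound is 5053 MeV.

PACS: 03.65.Ge, 12.39.Ki, 12.39.Pn, 14.20.Lq.

## 1. Introduction.

The $\Lambda_c(2595)$ and $\Lambda_c(2625)$ are the best known $P$-wave charmed baryons [1]. LHCb has recently resolved the $\Sigma_c(2800)$ and $\Sigma_c(2900)$ [2] and observed the $\Xi_{cc}^+$ [3]. Lattice QCD places the $\Omega_{ccc}(\frac32^-)$ at $5094(12)(13)$ MeV [4].

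Gerasyuta and Matskevich [5] calculated the 23 masses of the charmed $(70,1^-)$ multiplet from relativistic three-quark equations. They kept only the leading singularities and fitted four baryon masses. The error of this truncation is not controlled. Recent quark-model calculations [6] solve the three-body problem numerically, each for one fitted interaction. Rigorous three-quark results remain scarce [7].

Results valid for any potential come from the Hall–Post method [8, 9], which splits the Hamiltonian into two-body parts. Basdevant, Martin, Richard and Wu optimized it for nonrelativistic ground states with unequal masses [10, 11], and Martin and Richard applied it to charmed ground states [12]. For three equal masses, permutation symmetry also gives bounds on excited levels, including the mixed-symmetry one [13, 14]. That argument is lost for $qqc$ and $ccq$. The review [15] lists excited states as needing further study.

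The present paper makes three additions.

- The optimized decomposition is extended to relativistic kinetic energy.
- A $P$-wave inequality is proved for unequal masses. For the lowest $P$-wave level it is saturated by the oscillator.
- The auxiliary two-body levels are bounded by physical meson masses, without the restrictions on the shape of the potential used in [10, 12].

Section 2 classifies the states. The relativistic decomposition is proved in Section 3, and the reduced inequalities are obtained in Section 4. Section 5 gives the numerical bounds (Tables I and II). The Appendices contain the angular estimates and a variational check.

## 2. The wave functions of the $(70,1^-)$ charmed states.

Quarks 1 and 2 have mass $m$, and quark 3 has mass $m_3$. In the rest frame, $\sum\mathbf p_i=0$, the Hamiltonian is

$$H=\sum_{i=1}^3\sqrt{p_i^2+m_i^2}+V'(r_{12})+V(r_{13})+V(r_{23}).\tag{1}$$

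The nonrelativistic version has $m_i+p_i^2/2m_i$ in place of the square roots.

The potentials are local, central and confining. We assume that each two-body operator below has a lowest eigenstate, with finite $\langle r^2\rangle$, in every partial wave. The potential $V'$ may depend on the spin and isospin of the pair (12). Other spin forces are omitted, so the masses are spin averages.

The orbital wave function has $L^P=1^-$. It is even ($\lambda$ mode) or odd ($\rho$ mode) under the exchange $\Pi$ of quarks 1 and 2. We denote the lowest masses in these sectors by $M_\lambda$ and $M_\rho$.

The Pauli principle fixes the spin of the pair (12). For $\Sigma_c$ and $\Xi_{cc}$ it is 1 in the $\lambda$ mode (five states) and 0 in the $\rho$ mode (two states). For $\Lambda_c$ the assignments are interchanged. The two $\Omega_{ccc}$ states have mixed orbital symmetry, and therefore contain a $\rho$ component. This accounts for all 23 states.

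We introduce a free angle $0<\theta<\pi/4$, with $\gamma=\cos2\theta$, and coordinates $\mathbf x,\mathbf y$:

$$\mathbf r_{13}=\mathbf x\sin\theta+\mathbf y\cos\theta,\qquad \mathbf r_{23}=-\mathbf x\sin\theta+\mathbf y\cos\theta,\qquad \mathbf r_{12}=2\mathbf x\sin\theta .\tag{2}$$

Up to a factor, each pair coordinate is one axis of a rotated frame in the $(\mathbf x,\mathbf y)$ plane. The conjugate momenta along these axes are

$$\mathbf q_{13}=\mathbf p_1+\gamma\mathbf p_2,\qquad \mathbf q_{23}=\mathbf p_2+\gamma\mathbf p_1,\qquad \mathbf q_{12}=\tfrac12(\mathbf p_1-\mathbf p_2).\tag{3}$$

The index $k$ labels the three pairs, and $\mathbf l_k=\mathbf r_k\times\mathbf q_k$.

## 3. The decomposition of the three-quark Hamiltonian.

Put $A=1+2m/m_3$ and require $A\tan^4\theta<1$. Comparing the coefficients of $(\mathbf p_1\pm\mathbf p_2)^2$ gives the identity of Ref. [11]:

$$\sum_i\frac{p_i^2}{m_i}=\sum_k\frac{q_k^2}{\mu_k},\qquad \mu_{13}=\mu_{23}=\frac{m(1+\gamma)^2}{A},\qquad \mu_{12}=\frac{m}{2(1-A\tan^4\theta)}.\tag{4}$$

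Let $\beta=m(1+\gamma)/(2m+m_3)$. Choose positive numbers $b_{13}=b_{23}=b$ and $b_{12}=b'$ such that

$$b\,(1-\beta+|\gamma-\beta|)+\tfrac12b'\le1,\qquad 2\beta b\le1.\tag{5}$$

We show that for all momenta with $\sum\mathbf p_i=0$

$$\sum_i\Big(\sqrt{p_i^2+m_i^2}-m_i\Big)\ge\sum_kt_k(q_k),\qquad t_k(q)=\sqrt{b_k^2q^2+\mu_k^2b_k^4}-\mu_kb_k^2.\tag{6}$$

At small momenta the two sides agree to leading order, by (4).

*Proof.* To arbitrary vectors $\mathbf u_k$ we assign

$$\begin{aligned}\mathbf v_1&=(1-\beta)\mathbf u_{13}+(\gamma-\beta)\mathbf u_{23}+\tfrac12\mathbf u_{12},\\ \mathbf v_2&=(\gamma-\beta)\mathbf u_{13}+(1-\beta)\mathbf u_{23}-\tfrac12\mathbf u_{12},\\ \mathbf v_3&=-\beta(\mathbf u_{13}+\mathbf u_{23}).\end{aligned}\tag{7}$$

Then $\sum m_i\mathbf v_i=0$, and $\sum\mathbf v_i\cdot\mathbf p_i=\sum\mathbf u_k\cdot\mathbf q_k$ whenever $\sum\mathbf p_i=0$. Take $\mathbf p_i=m_i\mathbf v_i$ in the last relation. The Schwarz inequality and (4) give

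$$\sum m_iv_i^2\le\sum\mu_ku_k^2.$$

Consider one Cartesian component of the map $(\mathbf u_k/b_k)\mapsto(\mathbf v_i)$, with weights $\mu_kb_k^2$ on the pairs and $m_i$ on the quarks. We have just shown that its $\ell^2$ norm is at most 1. By (5), its $\ell^\infty$ norm is at most 1. The Riesz–Thorin interpolation theorem gives the same bound in every $\ell^{2n}$. Averaging over the direction of the component, we obtain

$$\sum_im_i|\mathbf v_i|^{2n}\le\sum_k\mu_kb_k^2\,|\mathbf u_k/b_k|^{2n},\qquad n=1,2,\dots\tag{8}$$

Now let $|\mathbf u_k|\le b_k$, so that $|\mathbf v_i|\le1$. The function $\mathcal L(v)=1-\sqrt{1-v^2}$ is a series in $v^2$ with positive coefficients. Hence (8) implies

$$\sum m_i\mathcal L(v_i)\le\sum\mu_kb_k^2\,\mathcal L(u_k/b_k).$$

Since

$$\sqrt{p^2+m^2}-m=\max_{|\mathbf v|\le1}\,[\mathbf v\cdot\mathbf p-m\mathcal L(v)],$$

the left side of (6) is at least $\sum_k[\mathbf u_k\cdot\mathbf q_k-\mu_kb_k^2\mathcal L(u_k/b_k)]$. Maximizing over each $\mathbf u_k$ proves (6). ∎

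Consequently

$$H\ge M_0+h_{12}+h_{13}+h_{23},\qquad h_k=t_k(q_k)+V_k(r_k),\qquad M_0=2m+m_3,\tag{9}$$

where $V_{12}=V'$ and $V_{13}=V_{23}=V$. For nonrelativistic kinematics, (9) is an equality with $t_k=q^2/2\mu_k$.

For equal masses we take $\theta=\pi/6$ and $b=b'=1$. Then

$$t(q)=\sqrt{q^2+(3m/4)^2}-3m/4.\tag{10}$$

Thus the replacement $m\to3m/4$ of Ref. [10] remains valid with relativistic kinematics.

Hall and Lucha [16] stated a stronger inequality for mean values in symmetric states, with $\sqrt{4q^2/3+m^2}-m$ in place of (10). It cannot hold for all such states. For a state concentrated near the permutations of $(\mathbf p,-\mathbf p,0)$ with $p\gg m$, it would require $2p\ge4p/\sqrt3$. The same configuration shows that the large-$q$ slope of (10) cannot be increased.

## 4. The reduced inequalities of the $(70,1^-)$ multiplet.

**Reduction to the pair levels.** Let $e_0\le e_1\le e_2$ be lower bounds for $h_{13}$ in the partial waves $l=0$, $l=1$ and $l\ge2$. Let $e'_0\le e'_1\le e'_2$ be the same for $h_{12}$. The exact lowest $S$, $P$ and $D$ levels may be used. Indeed, the radial operator $q^2$ increases with $l$ and the square root is operator monotone, so the lowest level increases with $l$. Define

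$$\Delta=\min\{e_1-e_0,\ \tfrac23(e_2-e_0),\ \tfrac23(e_2'-e_0')\}.$$

The main result, valid for both kinds of kinematics, is

$$M_\rho\ge M_0+e_1'+2e_0+2\sin^2\theta\,(e_1-e_0)\qquad\text{if }\cos2\theta\ge1/\sqrt6,\tag{11}$$

$$M_\lambda\ge M_0+e_0'+2e_0+2\cos^2\theta\,\Delta\qquad\text{if }\pi/6\le\theta<\pi/4.\tag{12}$$

At $\theta=\pi/8$, inequality (12) holds with $2\cos^2\theta$ replaced by $3/2$.

The last terms arise because pairs (13) and (23) cannot both be in $S$ waves when the parity is negative. Appendices A and B prove the stated coefficients for all hyperspherical harmonics. The idea of limiting the simultaneous occupation of the lowest pair states was used for identical-particle ground states in [17].

For equal masses and $\theta=\pi/6$, (11) gives

$$M(\Omega_{ccc})\ge3m_c+\tfrac32(e_0+e_1).\tag{13}$$

The nonrelativistic form of (13) is known [13, 14].

**Saturation.** Take nonrelativistic kinematics, $V=V'=\kappa r^2$ and $\tan^2\theta=1/\sqrt{3A}$. Then

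$$h_{12}=4\sin^2\theta\,(p_x^2/2\mu_{13}+\kappa x^2),$$

so the three $h_k$ have a common ground state $G$, a Gaussian in $x^2+y^2$.

If $m_3\ge m$, then $\theta\ge\pi/6$ and $\Delta=e_1-e_0$. In the state $\mathbf yG$, each of the pairs (13) and (23) is in its lowest $P$ level with probability $\cos^2\theta$, and otherwise in its ground state. The mean energy therefore equals the right side of (12).

If $m_3\le m$, then $\theta\le\pi/6$, and $\mathbf xG$ gives equality in (11) in the same way. In both cases this is the lower of the two oscillator modes.

**Reduction to the meson masses.** We adopt the colour rule $V=U/2$, $V'=U'/2$, where $U$ and $U'$ are the quark–antiquark potentials. The bounds also hold for any larger three-quark potential. This includes the $Y$-shaped string, whose length is at least half the perimeter of the quark triangle [12].

The operator $2h_k$ is then a meson Hamiltonian with a modified kinetic energy. We must bound its levels by the physical ones.

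Let $E_l$ be the lowest level of $T(p)+U(r)$ in partial wave $l$. The radial problems $l$ and $l+1$ coincide with the $S$- and $P$-wave problems in $d=2l+3$ dimensions. Multiply the $d$-dimensional ground state by a coordinate and use the product as a trial function. The double-commutator identity gives

$$(E_{l+1}-E_l)\langle r^2\rangle\le\tfrac12\langle\nabla_p^2T\rangle.$$

The uncertainty relation for $\mathbf r$ and $\nabla_pT$ gives $\langle\nabla_p^2T\rangle^2\le4\langle r^2\rangle\langle|\nabla_pT|^2\rangle$. Hence

$$(E_{l+1}-E_l)\,\langle\nabla_p^2T\rangle\le2\langle|\nabla_pT|^2\rangle.\tag{14}$$

For $T\propto p^2$ this is the Bertlmann–Martin inequality $\langle T\rangle\ge\frac d4(E_{l+1}-E_l)$ [18]. Multiply this kinetic energy by $e^\tau$, $\tau\ge0$. The Feynman–Hellmann theorem gives

$$\frac{dE_l}{d\tau}\ge\frac{2l+3}{4}\,(E_{l+1}-E_l).\tag{15}$$

The case $l=0$ was used in [10, 12], under the conditions $\nabla^2U>0$ and $U''<0$. These conditions are unnecessary if the whole chain (15) is integrated. With $z=e^{-\tau/2}$ the result is

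$$E_l(\tau)\ge z^{l+3/2}\sum_{j\ge0}\frac{\Gamma(l+\frac32+j)}{\Gamma(l+\frac32)\,j!}\,(1-z)^j\,E_{l+j}(0).\tag{16}$$

*Proof.* The weights in (16) are positive and sum to one. Differentiation shows that the right side solves (15) with equality. Fix $l_*$, replace the initial data by $E_{\min(l,l_*)}(0)$, and call the resulting solution $\bar E_l$. Then $\bar E_{l_*}$ is constant, so $E_{l_*}\ge\bar E_{l_*}$.

If $E_{l+1}\ge\bar E_{l+1}$, then (15) shows that $e^{(2l+3)\tau/4}(E_l-\bar E_l)$ is nondecreasing. It vanishes at $\tau=0$, so $E_l\ge\bar E_l$. Downward induction and the limit $l_*\to\infty$ prove (16). ∎

For the oscillator, (16) is an equality. We use $l_*=2$, and from now on $E_0,E_1,E_2$ denote the physical meson masses:

$$\bar E_1=E_2-z^{5/2}(E_2-E_1),\qquad \bar E_0=E_2-z^{3/2}\big[E_2-E_0+\tfrac32(1-z)(E_2-E_1)\big].\tag{17}$$

By (4), the values of $z$ for the pairs (13) and (12) are

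$$z=\cos^2\theta\,\sqrt{1+1/A},\qquad z'=[2(1-A\tan^4\theta)]^{-1/2}.\tag{18}$$

The rest masses cancel between the baryon and the mesons. If $z,z'\le1$, inequalities (11) and (12) become

$$M_\rho\ge\tfrac12\bar E_1'+\bar E_0+\sin^2\theta\,(\bar E_1-\bar E_0),\tag{19}$$

$$M_\lambda\ge\tfrac12\bar E_0'+\bar E_0+\cos^2\theta\,\min\{\bar E_1-\bar E_0,\ \tfrac23(E_2-\bar E_0),\ \tfrac23(E_2'-\bar E_0')\}.\tag{20}$$

At $\theta=\pi/8$ the factor $\cos^2\theta$ in (20) is replaced by $3/4$. These nonrelativistic bounds contain only meson masses and the ratio $m/m_3$.

**The relativistic $\Omega_{ccc}$ bound.** By (10), we need $T=2(\sqrt{p^2+m^2}-m)$ with $m=m_ce^{-\tau}$ and $0\le\tau\le\ln\frac43$. Put $\zeta=m/\sqrt{p^2+m^2}$. Then $dE_l/d\tau=2m\langle1-\zeta\rangle$, and

$$|\nabla_pT|^2=4(1-\zeta^2)\le8(1-\zeta),$$

$$\nabla_p^2T=\frac2m\,[(d-1)\zeta+\zeta^3]\ge\frac2m\,[d-(d+2)(1-\zeta)].$$

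With $\delta_l=E_{l+1}(\tau)-E_l(\tau)$, inequality (14) gives

$$\frac{dE_l}{d\tau}\ge\frac{(2l+3)\,\delta_l/4}{1+(2l+5)\,\delta_l/8m}.\tag{21}$$

Consider the functions (17) with $z=e^{-3\tau/8}$. They solve (15) as an equality with its right side multiplied by $3/4$. For the charmonium masses of Table I, their spacings obey $\bar\delta_0\le457$ MeV and $\bar\delta_1\le297$ MeV.

If $m_c\ge1.2$ GeV, then $8m\ge7.2$ GeV, and the denominator of (21) at these spacings is less than $4/3$. The functions $\bar E_l$ therefore obey (21) with the inequality reversed.

The right side of (21) increases with $\delta_l$. Hence, once $E_{l+1}\ge\bar E_{l+1}$, the difference $E_l-\bar E_l$ cannot become negative. Applying this for $l=1$ and then $l=0$, we obtain from (13)

$$M(\Omega_{ccc})\ge\tfrac34(\bar E_0+\bar E_1),\qquad z=(3/4)^{3/8}.\tag{22}$$

The nonrelativistic bound is the same expression with $z=(3/4)^{1/2}$, and it holds for every $m_c$.

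## 5. Calculation results.

The inputs are $(2J+1)$-weighted means of the following mesons [1], listed in the order $S$; $P$; $D$.

- Charmonium: $\eta_c$, $J/\psi$; $h_c$, $\chi_{cJ}$; $\psi(3770)$, $\psi_2(3823)$, $\psi_3(3842)$.
- Charmed mesons: $D$, $D^*$; $D_0^*(2300)$, $D_1(2420)$, $D_1(2430)$, $D_2^*(2460)$; $D_1^*(2760)$, $D_2(2740)$, $D_3^*(2750)$.
- Light singlets: $\pi$; $b_1(1235)$; $\pi_2(1670)$.
- Light triplets: $\rho$; $a_0(1450)$, $a_1(1260)$, $a_2(1320)$; $\rho_3(1690)$.

The $D$-wave multiplets are incomplete, and several states are broad. The numerical bounds refer to Hamiltonians that reproduce the levels in Table I.

We take $m_c/m_q=5$. The angles are $\tan^2\theta=0.42$ for $qqc$, $\theta=\pi/8$ for $ccq$, and $\theta=\pi/6$ for $ccc$. Each satisfies the conditions of Section 4.

Substitution in (17)–(20) and (22) gives Table II. The last term of (20), which a ground-state estimate lacks, contributes about 325 MeV to each $\lambda$ mode. With the ratio $m_c/m_q=10/3$ of Ref. [5], no bound changes by more than 15 MeV.

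The $\Lambda_c$ bound lies 36 MeV below the observed centroid. The nonrelativistic $\Omega_{ccc}$ bound lies within the error of the lattice mass of the $\frac32^-$ state [4].

The $\Sigma_c$ bound is compatible with the LHCb masses, 2819 or 2848 MeV and about 2910 MeV [2]. The quantum numbers of these states are not determined.

All nine $\Xi_{cc}$ and $\Omega_{ccc}$ masses of Ref. [5] lie below the bounds. The Hamiltonians considered here therefore cannot reproduce them together with the meson spectrum.

For a logarithmic potential, Appendix C compares (11) and (12) with variational upper bounds. The lowest $P$-wave levels of $qqc$, $ccq$ and $ccc$ are enclosed in intervals of about 20, 19 and 30 MeV.

## 6. Conclusion.

Every orbital level of the nonstrange charmed $(70,1^-)$ multiplet has been bounded by two-body levels, for relativistic as well as nonrelativistic kinematics. No three-body approximation, assumed potential shape or baryon fit is involved.

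The results are lower bounds on spin averages and do not give the fine structure. The bounds on the upper modes, $\rho$ for $qqc$ and $\lambda$ for $ccq$, are not claimed to be optimal. The step to measured meson masses has been made relativistically only for $\Omega_{ccc}$.

The inequalities are exact for the Hamiltonian (1), which only approximates QCD. For example, the ground-state bound $\frac12\bar E_0'+\bar E_0$ at $\tan^2\theta=0.54$ gives 2506 MeV for the $\Sigma_c$ centroid, while the observed value is 2497 MeV. For light quarks the model or its inputs are thus inexact by at least about 10 MeV. A $P$-wave $\Xi_{cc}$ centroid far below 3.93 GeV could not be explained by changing the potential. It would require relativistic effects, coupling to decay channels, or a failure of the colour rule.

**Table I.** The meson levels and the estimates (17), in MeV.

| Meson | Baryon | $E_0$ | $E_1$ | $E_2$ | $z$ | $\bar E_0$ | $\bar E_1$ |
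|---|---|---|---|---|---|---|---|
| $c\bar q$ | $qqc$ | 1973 | 2429 | 2761 | 0.9220 | 2029.0 | 2490.0 |
| $q\bar q$, spin 0 | $qqc$ | 138 | 1230 | 1671 | 0.8148 | 453.3 | 1406.7 |
| $q\bar q$, spin 1 | $qqc$ | 775 | 1302 | 1689 | 0.8148 | 937.6 | 1457.0 |
| $c\bar q$ | $ccq$ | 1973 | 2429 | 2761 | 0.8915 | 2052.2 | 2511.9 |
| $c\bar c$ | $ccq$ | 3069 | 3525 | 3822 | 0.8599 | 3171.8 | 3618.4 |
| $c\bar c$ | $ccc$ | 3069 | 3525 | 3822 | 0.8660 | 3167.0 | 3614.7 |
| $c\bar c$ | $ccc$, relativistic | 3069 | 3525 | 3822 | 0.8977 | 3142.8 | 3595.2 |

**Table II.** The lower bounds for the multiplet $(70,1^-)$, in MeV. The ranges from Ref. [5] cover all states of the given flavour.

| Baryon | Mode | States | Bound | Ref. [5] | Data |
|---|---|---|---|---|---|
| $\Lambda_c$ | $\lambda$ | 2 | 2580 | 2400–2880 | 2616 [1] |
| $\Lambda_c$ | $\rho$ | 5 | 2893 | | – |
| $\Sigma_c$ | $\lambda$ | 5 | 2822 | 2570–2915 | see text |
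| $\Sigma_c$ | $\rho$ | 2 | 2868 | | – |
| $\Xi_{cc}$ | $\rho$ | 2 | 3928 | 3140–3850 | – |
| $\Xi_{cc}$ | $\lambda$ | 5 | 3963 | | – |
| $\Omega_{ccc}$ | mixed | 2 | 5086 (relativistic: 5053) | 3470–4585 | 5094(12)(13), lattice [4] |

## Appendix A. The overlap of the pair $S$ waves.

We fix $L^P=1^-$ and $L_z=0$. The operators $\mathbf l_k^2$ commute with $R=\sqrt{x^2+y^2}$ and with the grand angular momentum $K=1,3,5,\dots$ It is therefore enough to work in one shell $K$. The shell has one state for each $(l_x,l_y)=(l,l+1)$ or $(l+1,l)$ with $2l+1\le K$, so its dimension is $K+1$. We put $N=K+2$.

The only state with $l_x=0$ is proportional to $\hat y_zf(\chi)$, where $|\mathbf x|=R\sin\chi$ and $|\mathbf y|=R\cos\chi$. The function $g=f\sin\chi\cos\chi$ obeys $-g''+2g/\cos^2\chi=N^2g$. The solution with $f(0)=1$ is

$$f(\chi)=\frac{N\sin N\chi\cos\chi-\cos N\chi\sin\chi}{(N^2-1)\sin\chi\cos^2\chi}=\frac{\int_0^\chi\cos Nt\,\cos t\,dt}{\sin\chi\cos^2\chi}.\tag{A1}$$

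For $N=3$ it equals $\cos\chi$. For $N=5$ and $N=7$,

$$\begin{aligned}f_5&=\cos\chi\,(1-\tfrac83\sin^2\chi)=\tfrac13\cos\chi+\tfrac23\cos3\chi,\\ f_7&=\cos\chi\,(1-\tfrac{20}3\sin^2\chi+8\sin^4\chi)=\tfrac13\cos\chi+\tfrac16\cos3\chi+\tfrac12\cos5\chi.\end{aligned}\tag{A2}$$

Let $u(\varphi)$ be the normalized state with zero angular momentum in $\mathbf x\cos\varphi+\mathbf y\sin\varphi$, obtained by rotating the one above. Projection on $l_x=0$ averages over the directions of $\mathbf x$, and so leaves the values at $\mathbf x=0$ unchanged. Evaluating there gives the Raynal–Revai coefficient [19]

$$\langle u(\varphi),u(\varphi')\rangle=f(\varphi-\varphi').\tag{A3}$$

Put $\alpha=\pi/2-\theta$. The $S$-wave projectors $P_{12}$, $P_{13}$, $P_{23}$ project on $u(0)$, $u(\alpha)$, $u(-\alpha)$. Also $\Pi u(\varphi)=u(-\varphi)$ and $f(2\alpha)=-f(2\theta)$.

For $0<\chi<\pi/2$ we need three estimates:

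$$|f(\chi)|\le\frac{\sqrt{N^2+\tan^2\chi}}{(N^2-1)\sin\chi\cos\chi},\tag{A4}$$

$$|f(\chi)|\le\frac1{\sin\chi\,(1+\sin\chi)},\tag{A5}$$

$$f(\chi)\le\cos\chi\qquad\text{if }\cos^2\chi\ge\tfrac16.\tag{A6}$$

Estimate (A4) is the Schwarz inequality applied to the numerator of (A1). Its right side decreases with $N$.

For (A5), the integral in (A1) vanishes at $\chi=\pi/2$. Its modulus is therefore at most $\int_\chi^{\pi/2}\cos t\,dt=1-\sin\chi$.

For $N\le7$, (A6) follows from the explicit forms. Let $N\ge9$. If $\chi\le2\pi/(N+3)$, then $\cos Nt\le\cos3t$ throughout the integral, which proves (A6).

For the remaining $\chi$ we have $\tan^2\chi\le5$, and by (A4) it suffices that

$$(N^2-1)\sin\chi\cos^2\chi\ge\sqrt{N^2+5}.$$

The left side has a single maximum, so only the endpoints need checking. There it is at least $4.5(N^2-1)/(N+3)$ and $0.152(N^2-1)$. Both exceed $\sqrt{N^2+5}$ for $N\ge9$.

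## Appendix B. The proof of the reduced inequalities.

**The $\rho$ mode.** Here $l_{12}$ is odd, so $h_{12}\ge e_1'$. Further, $h_{13}\ge e_1-(e_1-e_0)P_{13}$, and likewise for (23).

On $\Pi$-odd states, $P_{13}+P_{23}=|v\rangle\langle v|$ with $v=[u(\alpha)-u(-\alpha)]/\sqrt2$. By (A3) and (A6),

$$\|v\|^2=1+f(2\theta)\le2\cos^2\theta.$$

Substitution in (9) proves (11).

**The $\lambda$ mode.** Define $F(0)=0$, $F(l)=1$ for odd $l$, and $F(l)=\frac32$ for even $l>0$. Since $l_{12}$ is even, (9) gives

$$H\ge M_0+e_0'+2e_0+\Delta\,W,\qquad W=\sum_kF(l_k).$$

We must prove $W\ge2-\varepsilon$ on $\Pi$-even states. Here $\varepsilon=2\sin^2\theta$ for $\pi/6\le\theta<\pi/4$, and $\varepsilon=\frac12$ for $\theta=\pi/8$. We use two criteria.

*First criterion.* We have $W\ge\frac72-\frac32P_{12}-P_{13}-P_{23}$. On even states, $P_{13}+P_{23}=|v\rangle\langle v|$ with $v=[u(\alpha)+u(-\alpha)]/\sqrt2$. The nonzero eigenvalues of $\frac32P_{12}+|v\rangle\langle v|$ are those of

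$$\begin{pmatrix}3/2&\sqrt3f(\alpha)\\ \sqrt3f(\alpha)&1-f(2\theta)\end{pmatrix}.$$

They do not exceed $\frac32+\varepsilon$ if

$$\varepsilon\,[\tfrac12+\varepsilon+f(2\theta)]\ge3f(\alpha)^2.\tag{B1}$$

For $N=3$ this holds whenever $\varepsilon\ge2\sin^2\theta$, which covers both cases.

*Second criterion, for $N=5,7$.* Write (A2) as $f=\sum_\nu w_\nu\cos\nu\chi$. Every odd $\nu\le K$ occurs, so the vectors $u(\varphi)$ span the shell. The shell is a sum of planes, in which $u(\varphi)$ has components $\sqrt{w_\nu}(\cos\nu\varphi,\sin\nu\varphi)$.

The operator $(-1)^{l_{13}}$ maps $u(\varphi)$ to $u(2\alpha-\varphi)$, and

$$F(l_k)=\tfrac54+\tfrac14(-1)^{l_k}-\tfrac32P_k.$$

An even state has components $\sqrt{w_\nu}(g_\nu,0)$, and we may take $g_\nu$ real. Put $S_\nu=\cos\nu\alpha$. The quadratic form of $W-2+\varepsilon$ is then

$$Q=\sum w_\nu(\tfrac32+\varepsilon+S_\nu^2)g_\nu^2-\tfrac32\Big(\sum w_\nu g_\nu\Big)^2-3\Big(\sum w_\nu S_\nu g_\nu\Big)^2.\tag{B2}$$

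**The range $\pi/6\le\theta<\pi/4$.** For $N=5$, put $s=\sin\theta$ and $\eta=3-4s^2$, so that $1<\eta\le2$. In the variables $\sqrt{w_\nu}g_\nu$, the matrix of $Q$ is

$$\begin{pmatrix}1+2s^2&\sqrt2\,(s^2\eta-\frac12)\\ \sqrt2\,(s^2\eta-\frac12)&\frac12+2s^2-s^2\eta^2\end{pmatrix}.$$

Its first entry is positive, and its determinant is $4s^4(1+\eta)(2-\eta)\ge0$. Hence $Q\ge0$.

For $N\ge7$ we use (B1), with $\pi/4<\alpha\le\pi/3$. On this interval $f_7$ is monotonic between $-\sqrt2/6$ and $1/4$. For $N\ge9$, the right side of (A4) is largest at $N=9$, $\alpha=\pi/3$, where its square is $0.07$. Thus $3f(\alpha)^2\le0.21$.

The left side of (B1) is $(1-\gamma)[\frac32-\gamma+f(2\theta)]$, with $0<\gamma\le\frac12$.

- If $\gamma\le0.45$, (A5) gives $|f(2\theta)|\le0.6$. The left side is at least $0.55\cdot0.45>0.21$.
- If $\gamma>0.45$, (A4) gives $|f(2\theta)|\le0.4$. The left side is at least $0.5\cdot0.6>0.21$.

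This proves (12).

**The angle $\theta=\pi/8$.** For $N\ge9$, (A4) gives $|f(2\theta)|<0.23$ and $f(\alpha)^2<0.11$. Then (B1) holds, because $0.385>0.33$.

For $N=5,7$, put $X_j=\sum w_\nu S_\nu^j/(2+S_\nu^2)$. The form (B2) is a positive diagonal form minus a form of rank two. Since $X_0\le\frac12$, it is nonnegative if

$$(1-\tfrac32X_0)(1-3X_2)\ge\tfrac92X_1^2.$$

By the identity $2X_0+X_2=1$, this is the condition $9X_2^2+18X_1^2\le1$.

Here $S_1=\sin\frac\pi8$ and $S_5=-S_3=\cos\frac\pi8$. In both shells $X_2<0.223$. Also $|X_1|<0.157$ for $N=5$ and $|X_1|<0.168$ for $N=7$. Thus $9X_2^2+18X_1^2<0.96$, which completes the proof. ∎

## Appendix C. The logarithmic potential.

Take $U=U'=C\ln r$ and nonrelativistic kinematics. The lowest $S$, $P$ and $D$ levels of $p^2+\ln r$ are $1.04433$, $1.64114$ and $2.01331$ [20]. The charmonium spacing of 456 MeV gives $C=764$ MeV.

Let $n=2\cos^2\theta$ for the $\lambda$ mode and $n=1+2\sin^2\theta$ for the $\rho$ mode. Put $\mathcal E=4(M-M_0)/C+3\ln(C/2)$. By scaling, (11) and (12) become

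$$\mathcal E\ge6.2660-2\ln(2\mu_{13})-\ln(2\mu_{12})+1.1936\,n.\tag{C1}$$

As trial functions we take $y_z$ or $x_z$ times $\exp(-R^{4/3}/2)$. For these,

$$\langle p_x^2+p_y^2\rangle=\frac49\,\frac{\Gamma(13/2)}{\Gamma(6)},\qquad\langle\ln R\rangle=\tfrac34\psi(6),$$

where $\psi$ is the digamma function. The excited coordinate carries $5/8$ of $\langle p_x^2+p_y^2\rangle$. A rotated coordinate $\xi$ in partial wave $l=0,1$ has $\langle\ln(\xi/R)\rangle=\frac12[\psi(l+\frac32)-\psi(4)]$. Minimizing over the overall scale gives

$$\mathcal E\le9.2905+3\ln(B/3)+\ln(4\sin^2\theta)+\tfrac23n,\tag{C2}$$

$$B_\lambda=\frac1{32m}\Big(\frac3{\sin^2\theta}+\frac{5A}{\cos^2\theta}\Big),\qquad B_\rho=\frac1{32m}\Big(\frac5{\sin^2\theta}+\frac{3A}{\cos^2\theta}\Big).$$

We use the angles of Section 5, except that $\tan^2\theta=\frac12$ in (C2) for $qqc$. The differences between (C2) and (C1) are $0.105$ for the $\lambda$ mode of $qqc$, $0.100$ for the $\rho$ mode of $ccq$, and $0.155$ for $ccc$. Multiplied by $C/4$, they give 20, 19 and 30 MeV.
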